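\documentclass[12pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\setR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{Optimal Online Discrepancy Minimization,\\ One Line at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kulkarni, Reis and Rothvoss that vectors of Euclidean norm at most one can be signed online, against an oblivious adversary, so that all prefix sums are $10$-subgaussian. In fact we keep every prefix sum below $N(0,4I_n)$ in the convex order, which lowers the constant to $3.27$. The proof consists of one elementary inequality for convex functions of a real variable, followed by the minimax theorem. It needs neither Banaszczyk's theorem nor the coupled Markov chains of Aden-Ali, though unlike the latter it does not give an efficient algorithm.
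\end{abstract}

\section{Introduction}

In \emph{online vector balancing}, a game that goes back to Spencer~\cite{Spe77}, vectors $v_1,\ldots,v_T\in\setR^n$ with $\|v_t\|_2\le1$ are shown to us in order. Each must get its sign $x_t\in\{-1,1\}$ before the next one appears, and we want the prefix sums
\[
S_t:=x_1v_1+\dots+x_tv_t
\]
to stay small. For $n\ge 2$, an adversary who sees our signs can force $\|S_T\|_2=\sqrt T$ by playing unit vectors orthogonal to the current sum. We therefore consider an \emph{oblivious} adversary, who commits to the whole sequence before we toss any coins.

Call a random vector $X$ \emph{$c$-subgaussian} if $\E[\exp(\langle X,w\rangle^2/c^2)]\le2$ for all unit vectors $w$. The self-balancing walk of Alweiss, Liu and Sawhney~\cite{ALS21} achieves $c=O(\sqrt{\log(nT)})$ outside a small failure event. Liu, Sah and Sawhney~\cite{LSS22} reached a constant with a walk that preserves the Gaussian distribution, at the price of leaving some vectors unsigned. A constant for true signs was first obtained by Kulkarni, Reis and Rothvoss.

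\begin{theorem}[\cite{KRR24}]\label{thm:KRR}
Some randomized online algorithm, which is not told $T$, signs any sequence $v_1,\ldots,v_T\in\setR^n$ with $\|v_t\|_2\le1$ chosen by an oblivious adversary so that each $S_t$ is $10$-subgaussian.
\end{theorem}

Their proof extends a theorem of Banaszczyk~\cite{Ban98,Ban12} to a tree of discretized inputs, clones the edges of that tree, and estimates the Gaussian measure of a convex body of subgaussian distributions. The simplest earlier proof we know is due to Aden-Ali~\cite{Ade26}. It runs three Metropolis chains, each with a Gaussian stationary law and steps in $\{0,\pm v_t\}$, and couples them so that the three steps always add up to $\pm v_t$. This writes $S_t$ as a sum of three dependent standard Gaussians and takes only linear time.

\subsection{Our contributions}

We prove the following stronger statement directly. Throughout the paper,
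\[
G\sim N(0,4I_n).
\]

\begin{theorem}\label{thm:main}
Some randomized online algorithm, which is not told $T$, signs any sequence $v_1,\ldots,v_T\in\setR^n$ with $\|v_t\|_2\le1$ chosen by an oblivious adversary so that
\[
\E[f(S_t)]\le\E[f(G)]\quad\text{for all $t$ and all convex }f:\setR^n\to[0,\infty).
\]
In particular, each $S_t$ is $\sqrt{32/3}$-subgaussian.
\end{theorem}

As $\sqrt{32/3}<3.27$, this contains Theorem~\ref{thm:KRR}. For comparison, Aden-Ali's result and Jensen's inequality give the same domination with variance $9$ in place of $4$. Discrepancy bounds follow by choosing $f$.

\begin{corollary}\label{cor:norms}
Let $\delta\in(0,1)$. The algorithm of Theorem~\ref{thm:main} satisfies each of the following with probability at least $1-\delta$:
\begin{enumerate}
\item[(a)] $\max_{t\le T}\|S_t\|\le\E[\|G\|]+L\sqrt{8\ln(T/\delta)}$, for any fixed norm $\|\cdot\|\le L\|\cdot\|_2$;
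\item[(b)] $\max_{t\le T}\|S_t\|_\infty\le\sqrt{8\ln(2T^2/\delta)}$.
\end{enumerate}
\end{corollary}

The order $\sqrt{\log T}$ in (b) is optimal for $n\ge2$~\cite{KRR24}.

\subsection{An Overview of our Techniques}

The inequality in Theorem~\ref{thm:main} is its own induction hypothesis. Suppose it holds for the current sum $X$, and a vector $v$ arrives. If we only cared about one function $f$, we would move greedily and pay $\min\{f(X+v),f(X-v)\}$. The hypothesis does not apply to this minimum, which need not be convex. So we bound it by a convex function $f*v$ whose Gaussian mean is no larger than that of $f$, and get
\[
\E[\min\{f(X+v),f(X-v)\}]\le\E[(f*v)(X)]\le\E[(f*v)(G)]\le\E[f(G)].
\]
The minimax theorem then yields one random rule for the sign that works for every $f$.

The function $f*v$ is Banaszczyk's construction~\cite{Ban98} applied to each sublevel set of $f$. On a line parallel to $v$, that construction widens a long interval and deletes a short one. For a single convex body, a deleted interval has to be paid for on other lines, and Banaszczyk does this through Ehrhard's inequality. Our observation is that a convex \emph{function} pays for its short sublevel intervals on the \emph{same} line. If it has a deep well, then it is steep outside the well, and widening the higher levels gains more than filling the well loses.

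Thus there is no tree, net or cloning as in~\cite{KRR24}, and no auxiliary chain or coupling as in~\cite{Ade26}. The only estimate in the induction is that the area under a certain piecewise linear function is $5$. The complete proof occupies Sections~\ref{sec:functions} and~\ref{sec:online}.

\subsection{A Brief History of Subgaussian Signings}

Banaszczyk~\cite{Ban98} showed that, offline, some signed sum lies in $5K$ whenever the convex body $K$ has standard Gaussian measure at least $1/2$. Dadush, Garg, Lovett and Nikolov~\cite{DGLN19} used the minimax theorem to turn this into a subgaussian distribution over signings, and the Gram--Schmidt walk~\cite{BDGL19} samples such a distribution efficiently. Building on the recent solution of the Koml\'os conjecture~\cite{GFL26,KL26}, Ercan~\cite{Erc26} constructed offline signings that have bounded discrepancy and are dominated in convex order by $N(0,6.5I_n)$. He passes from one convex cost to all of them by separation and compactness.

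Our duality step is the argument of~\cite{DGLN19,Erc26}, applied to one sign at a time. What we add is the line-by-line inequality of Lemma~\ref{lem:line}, and the resulting induction in the convex order.

\section{Preliminaries}

We use only textbook facts.

\subsection{Convexity}

A finite convex function is continuous. In one variable it has one-sided derivatives, lies above its one-sided tangents, and has nondecreasing slopes. If $F(y,u)$ is finite and jointly convex and $I$ is a compact interval, then $y\mapsto\min_{u\in I}F(y,u)$ is convex. We use von Neumann's minimax theorem in the following form.

\begin{theorem}[\cite{vN28}]\label{thm:minimax}
Let $B$ be a finite real matrix. Suppose every convex combination of its columns has an entry that is at most $0$. Then some convex combination of its rows has all entries at most $0$.
\end{theorem}

\subsection{Probability}

We write $X\preceq G$ if $\E[f(X)]\le\E[f(G)]$ for every convex $f:\setR^n\to[0,\infty)$; the expectations may be infinite. Jensen's inequality gives $0\preceq G$. For a unit vector $w$ and $c^2>8$, the Gaussian integral gives
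\begin{equation}\label{eq:gauss}
\E[\exp(\langle G,w\rangle^2/c^2)]=(1-8/c^2)^{-1/2}.
\end{equation}

\section{Banaszczyk's construction for convex functions}\label{sec:functions}

We start on the real line.

\begin{lemma}\label{lem:line}
Let $\varphi:\setR\to[0,\infty)$ be convex, and put
\[
M(u):=\max\{\varphi(u-1),\varphi(u+1)\},\qquad \psi(s):=\min_{|u-s|\le2}M(u).
\]
If $Z$ is a random variable with density at most $\frac15$, then $\E[\psi(Z)]\le\E[\varphi(Z)]$.
\end{lemma}

\begin{proof}
The function $\Delta(u):=\varphi(u+1)-\varphi(u-1)$ is continuous and nondecreasing. If it is always positive, then $\psi(s)\le M(s-1)=\varphi(s)$ for all $s$. If it is always negative, then $\psi(s)\le M(s+1)=\varphi(s)$ for all $s$. So we may assume that $\Delta$ has a zero.

The statement is invariant under translating or reflecting $\varphi$ and $Z$ together. After a translation, $\Delta(0)=0$, that is, $\varphi(-1)=\varphi(1)=:c$. Let $a\ge0$ be the right derivative of $\varphi$ at $1$, and let $-b\le0$ be its left derivative at $-1$. After a reflection, $a\le b$. Then:
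\begin{itemize}
\item For $s>2$ we have $\psi(s)\le M(s-2)=\varphi(s-1)\le\varphi(s)-a$.
\item For $s<-2$ we have $\psi(s)\le M(s+2)=\varphi(s+1)\le\varphi(s)-b\le\varphi(s)-a$.
\item For $|s|\le2$ we have $\psi(s)\le M(0)=c$. The tangent at $1$ gives $\varphi(s)\ge c+a(s-1)$, and for $s<-1$ the tangent at $-1$ gives $\varphi(s)\ge c+a(-s-1)$.
\end{itemize}
Together these say that
\[
\psi(s)+a\le\varphi(s)+a\,h(s),\qquad\text{where}\quad
h(s):=\begin{cases}2+s&\text{if }-2\le s<-1,\\ 2-s&\text{if }-1\le s\le2,\\ 0&\text{otherwise.}\end{cases}
\]
Since $h\ge0$ and $\int h=\frac12+\frac92=5$, we have $\E[h(Z)]\le1$. Taking expectations finishes the proof.
\end{proof}

The $n$-dimensional statement follows by slicing into lines.

\begin{proposition}\label{prop:star}
Let $f:\setR^n\to[0,\infty)$ be convex and $\|v\|_2\le1$. Then
\[
(f*v)(y):=\min_{|u|\le2}\ \max\big\{f(y+(u-1)v),\,f(y+(u+1)v)\big\}
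\]
is a nonnegative convex function of $y$, and
\begin{enumerate}
\item[(i)] $\min\{f(y+v),f(y-v)\}\le(f*v)(y)$ for all $y$;
\item[(ii)] $\E[(f*v)(G)]\le\E[f(G)]$.
\end{enumerate}
\end{proposition}

\begin{proof}
The inner maximum is nonnegative and jointly convex in $(y,u)$, so $f*v$ is nonnegative and convex. For $|u|\le2$ the interval $[u-1,u+1]$ contains $1$ or $-1$, and a convex function on an interval is largest at an endpoint. This gives (i).

For (ii) we may assume $v\ne0$, as $f*0=f$. Write $G=Y+Zv$, where $Y$ is orthogonal to $v$ and $Z\sim N(0,4/\|v\|_2^2)$ is independent of $Y$. The density of $Z$ is at most $1/\sqrt{8\pi}<\frac15$. Condition on $Y$ and apply Lemma~\ref{lem:line} to $\varphi(s):=f(Y+sv)$, for which $\psi(s)=(f*v)(Y+sv)$. Then average over $Y$.
\end{proof}

\section{Existence of an online algorithm}\label{sec:online}

Next we show that one more vector can always be signed.

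\begin{lemma}\label{lem:step}
Let $X\preceq G$ take values in a finite set $A\subseteq\setR^n$, and let $\|v\|_2\le1$. There is a distribution $\pi$ on maps $\chi:A\to\{-1,1\}$ such that $X+\chi(X)v\preceq G$ when $\chi\sim\pi$ is independent of $X$.
\end{lemma}

\begin{proof}
Each convex $f\ge0$ with $\E[f(G)]<\infty$ imposes one linear inequality on $\pi$, and the other $f$ impose nothing. Since $\pi$ ranges over a compact simplex, it is enough to satisfy the inequalities of finitely many functions $f_1,\ldots,f_k$. Consider the matrix
\[
B_{\chi,j}:=\E[f_j(X+\chi(X)v)]-\E[f_j(G)].
\]
A convex combination of its columns is the column of a convex function $f=\sum_j\lambda_jf_j\ge0$. Let $\chi(y)$ be a sign that minimizes $f(y+\chi(y)v)$. By Proposition~\ref{prop:star} and $X\preceq G$,
\[
\E[f(X+\chi(X)v)]\le\E[(f*v)(X)]\le\E[(f*v)(G)]\le\E[f(G)].
\]
So the entry in row $\chi$ is at most $0$, and Theorem~\ref{thm:minimax} provides $\pi$.
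\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:KRR} and~\ref{thm:main}]
The algorithm stores the current sum and also its distribution, which is finitely supported. It starts from $S_0=0\preceq G$. When $v_t$ arrives, it takes the distribution $\pi$ given by Lemma~\ref{lem:step} for $X=S_{t-1}$ and $v=v_t$. (To be definite, it takes the one of least Euclidean norm; the valid $\pi$ form a compact convex set.) It draws $\chi\sim\pi$ with fresh randomness and outputs $x_t:=\chi(S_{t-1})$.

Because the adversary is oblivious, the vectors do not depend on our coins. By induction, $\pi$ and the distribution of $S_t$ are determined by $v_1,\ldots,v_t$, and $S_t\preceq G$. In particular the algorithm is online and never uses $T$. Finally, for a unit vector $w$ the function $f(y):=\exp(\frac{3}{32}\langle y,w\rangle^2)$ is convex, so $\E[f(S_t)]\le\E[f(G)]=2$ by~\eqref{eq:gauss}.
\end{proof}

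\begin{remark}
The algorithm for unknown $T$ is specified through a compactness argument, as is the one in~\cite{KRR24}. For known $T$, that paper also finds an algorithm by finite search, and we can do the same.

Fix a finite $\frac1T$-net $V$ of the unit ball and a finite $\frac12$-net $W$ of the unit sphere, both consisting of rational points. On inputs from $V^T$, an online algorithm is a finite table of probabilities, one for each history. By Theorem~\ref{thm:main} and~\eqref{eq:gauss}, some table has $\E[\exp(\langle S_t,w\rangle^2/16)]\le\sqrt2$ for all inputs, all $t\le T$ and all $w\in W$. By continuity some rational table makes all these numbers less than $2$, and enumeration finds one.

Now use that $\|\xi\|_{\psi_2}:=\inf\{c>0:\E[e^{\xi^2/c^2}]\le2\}$ is a norm. The supremum $m$ of $\|\langle S_t,w\rangle\|_{\psi_2}$ over all unit vectors $w$ is finite and satisfies $m\le4+m/2$, so $m\le8$. Rounding arbitrary inputs to $V$ moves $S_t$ by at most $1$, which adds at most $1/\sqrt{\ln2}<2$. So the table found is $10$-subgaussian on all inputs.
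\end{remark}

\section{Applications}

Domination by $G$ gives norm bounds without the majorizing measures theorem, which is used for this purpose in~\cite{KRR24}.

\begin{proof}[Proof of Corollary~\ref{cor:norms}]
For (a), let $\lambda,r>0$. Theorem~\ref{thm:main} and Gaussian concentration for Lipschitz functions~\cite[Theorem~5.5]{BLM13} give
\[
\E[e^{\lambda\|S_t\|}]\le\E[e^{\lambda\|G\|}]\le e^{\lambda\E[\|G\|]+2\lambda^2L^2}.
\]
Markov's inequality with $\lambda=r/(4L^2)$ yields $\Pr[\|S_t\|>\E[\|G\|]+r]\le e^{-r^2/(8L^2)}$. Now take a union bound over $t$.

For (b), as in~\cite{KRR24,Ade26}, we restrict attention to the span of $v_1,\ldots,v_T$. Let $P$ be the orthogonal projection onto it. The numbers $q_j:=\|Pe_j\|_2^2$ lie in $[0,1]$ and sum to at most $T$. The convex function
\[
f(y):=1+\sum_{j=1}^n\big(\cosh(\lambda\langle y,Pe_j\rangle)-1\big)
\]
satisfies $f(S_t)\ge\frac12e^{\lambda\|S_t\|_\infty}$, because $PS_t=S_t$. Moreover
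\[
\E[f(G)]=1+\sum_{j=1}^n\big(e^{2\lambda^2q_j}-1\big)\le1+\big(e^{2\lambda^2}-1\big)\sum_{j=1}^nq_j\le Te^{2\lambda^2}.
\]
Markov's inequality with $\lambda=r/4$ yields $\Pr[\|S_t\|_\infty>r]\le2Te^{-r^2/8}$, and a union bound over $t$ completes the proof.
\end{proof}

\section{Open problems}

We do not know the best variance in Theorem~\ref{thm:main}.

\begin{question}
What is the infimum of the numbers $\sigma^2$ for which, in every dimension, an online algorithm can keep all prefix sums below $N(0,\sigma^2I_n)$ in the convex order?
\end{question}

The answer is at most $4$. It is at least $\pi/2$, as a single unit vector $v_1$ and the function $f(y)=|\langle y,v_1\rangle|$ show.

Our algorithm keeps track of a distribution on up to $2^t$ points, whereas Aden-Ali reaches variance $9$ in linear time.

\begin{question}
Can variance $4$ be achieved online in polynomial time?
\end{question}

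\end{document}
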